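# Stability of acoustic thin-shell wormholes beyond spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linear stability problem for thin-shell wormholes built from the acoustic dS/AdS metrics of a relativistic Bose–Einstein condensate, for all parameters and all deformations of the throat. With the condensate held fixed, stability reduces to two algebraic inequalities. One is radial. The other comes from a dipole that breaks the mirror symmetry and grows whenever the wormhole is repulsive. No dS wormhole with a causal sound speed is stable, contrary to an earlier numerical finding. Stable AdS wormholes exist for all condensate parameters, and we find the sharp threshold above which their shells can obey the null and strong energy conditions. For a constant conformal factor we also let the bulk radiate. We prove that every mirror-symmetric Schwarzschild or Schwarzschild–dS thin-shell wormhole then has an exponentially growing mode, whatever its radius and equation of state.

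## I. Introduction

Traversable wormholes need exotic matter in general relativity [1]. The cut-and-paste method confines this matter to a shell [2], whose stresses follow from the junction conditions [3]. Poisson and Visser showed that a Schwarzschild throat can be radially stable if its equation of state is sufficiently unusual [4]. Their analysis was extended to a cosmological constant [5] and to arbitrary static spherical metrics [6], and closed-form radial thresholds have recently been obtained for further geometries [7].

Much less is known without spherical symmetry. Yang, Bonga and Pan found a short-wavelength warping instability of membranes whose pressure and density have the same sign, and they considered wormholes among their applications [8]. Pitre, Schneider and Poisson found numerically that a fluid shell with a flat interior is unstable at every multipole $\ell\ge2$ they sampled [9]. Recent exact work on the Schwarzschild thin-shell wormhole concerns static tides [10] and test fields [11]. Our treatment of gravitational waves builds on Andrade, Kelly, Marolf and Santos, who found growing modes outside spherical walls with fixed induced metric in maximally symmetric spacetimes [12].

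Phonons in a relativistic Bose–Einstein condensate (BEC) propagate on an effective metric [13], which can be made conformal to a Schwarzschild–(A)dS black hole [14]. Following other acoustic constructions [15], Richarte, Salako, Morais Graça, Moradpour and Övgün built thin-shell wormholes from this metric [16]. They examined radial perturbations numerically for one dS and one AdS geometry. They reported stable throats in both, and noticed a correlation between stability and the energy conditions. Here we give an exact classification for their model, with no symmetry imposed on the perturbations.

Section II fixes the acoustic geometry and Sec. III describes the static wormholes. Section IV derives the spectrum, treats the dS and AdS branches, and then turns to radiating bulks. Section V collects the conclusions. The signature is $(-,+,+,+)$ and $G=1$.

## II. Relativistic BEC and acoustic geometry

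The acoustic metric of Refs. [14,16] is

$$
ds^2=\Omega\left[-f\,dt^2+\frac{dr^2}{f}+r^2e_{AB}\,d\theta^Ad\theta^B\right],\qquad f=1-w,\quad w=\frac{r_0}{r}\mp\frac{r^2}{L^2}. \tag{1}
$$

Here $r_0>0$, $e_{AB}$ is the metric of the unit sphere, and the phonon speed $c_s$ is absorbed in $t$. The upper sign gives the AdS branch and the lower sign the dS branch.

Let $\xi=1-c_s^2/c^2\in(0,1)$ and $\beta=(1-\xi)/\xi$. The radial flow is $U^r\propto\sqrt{w/(1+\beta w)}$, and $\Omega$ is proportional to the density $\rho\propto1/(r^nU^r)$. Hence

$$
\Omega\propto r^{-n}\sqrt{\beta+1/w}. \tag{2}
$$

Reference [16] uses $n=1$, whereas the continuity equation in three space dimensions gives $n=2$. We treat both.

The static region filled by the condensate is $0<w<1$. In the dS branch it lies between the two horizons. In the AdS branch it runs from the horizon to $r_e=(r_0L^2)^{1/3}$, where $w=0$ and $\Omega$ diverges. The label AdS thus refers to the form of $f$, not to an asymptotic region.

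The calculation becomes algebraic in the variables

$$
m=\frac{3r_0}{2r},\qquad y=\frac{rf'}{2w},\qquad u=\frac{rf'}{2f},\qquad z=\frac1{1+\beta w},\qquad q=\frac{yz}{2}. \tag{3}
$$

Note that $0<z<1$, that $u$ and $y$ have the same sign, and that $w/f=u/y$ when $y\ne0$. Since $rf'/2=m-w$,

$$
1+y=\frac mw,\qquad 2y-1=\pm\frac{3r^2}{wL^2},\qquad u-1=\frac{m-1}{f}. \tag{4}
$$

Thus $-1<y<1/2$ in the dS branch, $y=1/2$ for $L=\infty$, and $y>1/2$ in the AdS branch. Differentiation gives

$$
ry'=(1+y)(2y-1),\qquad rz'=2yz(1-z),\qquad ru'=u-2u^2-\frac wf. \tag{5}
$$

Let $R=r\sqrt\Omega$ be the areal radius and put $\nu=1-n/2$. Equations (2) and (5) yield

$$
p\equiv\frac{rR'}{R}=\nu+q,\qquad C\equiv rp'-p^2=-\nu^2+(1-2\nu)q+z\left(2y^2-\tfrac12\right)-5q^2. \tag{6}
$$

Because $2zy^2\ge8q^2$, we also have

$$
C\ge-\nu^2+(1-2\nu)q-\tfrac12+3q^2. \tag{7}
$$

## III. Thin-shell construction

### A. General method

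With $N=\sqrt{\Omega f}$ and the proper distance $dx=\sqrt{\Omega/f}\,dr$, the metric reads $-N^2dt^2+dx^2+R^2e_{AB}d\theta^Ad\theta^B$. We glue two copies of the region $r\ge a$ along their boundary $\Sigma$, with each normal pointing into its own copy. As in Ref. [16], we adopt the Israel conditions as effective junction conditions:

$$
h^+_{ab}=h^-_{ab},\qquad \mathcal S^a{}_b=-\frac1{8\pi}\sum_\pm\left(\mathcal K^{\pm a}{}_b-\delta^a_b\,\mathcal K^\pm\right). \tag{8}
$$

A static throat has induced metric $-d\tau^2+R^2e_{AB}d\theta^Ad\theta^B$ and extrinsic curvature $\mathcal K^a{}_b={\rm diag}(\kappa,k,k)$, where

$$
k=\partial_x\ln R=\frac{\sqrt f}{R}\,p,\qquad \kappa=\partial_x\ln N=\frac{\sqrt f}{R}\,(p+u-1). \tag{9}
$$

Its surface density and pressure are

$$
\sigma=-\frac{k}{2\pi},\qquad P=\frac{\kappa+k}{4\pi}. \tag{10}
$$

### B. Flare-out condition

The area increases away from $\Sigma$ when $p>0$, and we assume this throughout. By Eq. (6), it always holds for $n=1$ and in the AdS branch. For dS throats with $n=2$ it requires $f'(a)>0$.

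### C. Energy conditions and test particles

Equation (10) gives

$$
\sigma+P=\frac{\sqrt f\,(u-1)}{4\pi R},\qquad \sigma+2P=\frac{\kappa}{2\pi}. \tag{11}
$$

Following Ref. [16], we apply the energy conditions to vectors tangent to the shell. The weak condition fails because $\sigma<0$. By Eq. (4), the null condition (NEC) holds exactly when $m\ge1$, that is, when $a\le3r_0/2$. In that case $\kappa\ge k>0$, so the strong condition (SEC) holds too.

A test particle at rest has outward proper acceleration $\kappa$. The throat is therefore attractive if $\sigma+2P>0$ and repulsive if $\sigma+2P<0$.

## IV. Stability of the wormholes

The shell is a perfect fluid with $\delta P=c_a^2\,\delta\sigma$. We call $0\le c_a^2\le1$ the causal range and write $\gamma=2(1+c_a^2)$. In Secs. IV A–C the condensate, and hence the bulk metric, is held fixed, as in Ref. [16]. A wormhole is called stable if all linear perturbations remain bounded, up to reparametrizations of $\Sigma$.

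### A. The complete spectrum

The most general perturbation displaces the two boundaries by independent proper distances $\zeta_\pm=\zeta_{\rm e}\pm\zeta_{\rm o}$, and changes their identification through a vector field $X$ on $\Sigma$. The standard variation formulas for a hypersurface [17] read

$$
\delta h^\pm_{ab}=2\mathcal K_{ab}\zeta_\pm\pm\mathcal L_Xh_{ab},\qquad
\delta\mathcal K^{\pm a}{}_b=-\nabla^a\nabla_b\zeta_\pm+\zeta_\pm\,\partial_x\mathcal K^a{}_b\pm\mathcal L_X\mathcal K^a{}_b. \tag{12}
$$

By Eq. (8), the stress tensor involves only the mirror-even part $\zeta_{\rm e}$. Continuity of the metric involves only the mirror-odd part $(\zeta_{\rm o},X)$. The conservation law on the shell, including the flux from the bulk, follows from the Codazzi identity and adds no condition. We expand in spherical harmonics $Y$ of degree $\ell$ and denote the derivative on the unit sphere by $D_A$.

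*Even sector.* A perfect fluid carries no shear stress, so the trace-free part of $D_AD_B\zeta_{\rm e}$ must vanish. This leaves only $\ell=0$ and $\ell=1$. The diagonal components of Eq. (8) give

$$
\delta\sigma=-\frac{\delta k}{2\pi},\qquad \delta P=\frac{\ddot\zeta_{\rm e}+\zeta_{\rm e}\,\partial_x\kappa+\delta k}{4\pi},\qquad
\delta k=\left[\partial_xk+\frac{\ell(\ell+1)}{2R^2}\right]\zeta_{\rm e}.
$$

The equation of state then becomes $\ddot\zeta_{\rm e}+\omega_\ell^2\zeta_{\rm e}=0$, with

$$
\omega_0^2=\partial_x\kappa+(\gamma-1)\,\partial_xk,\qquad \omega_1^2=\omega_0^2+\frac{\gamma-1}{R^2}. \tag{13}
$$

The first formula is the known radial criterion [6,7] written in proper distance. The $\tau A$ components of Eq. (8) determine the fluid velocity if $\sigma+P\ne0$. If $\sigma+P=0$, they instead forbid any time dependence of the even dipole.

*Odd sector.* We must solve $2\mathcal K_{ab}\zeta_{\rm o}+\mathcal L_Xh_{ab}=0$. The axial part of $X$ decouples and must be a Killing vector. For the remainder, put $\zeta_{\rm o}=\zeta(\tau)Y$ and $X=\alpha(\tau)Y\partial_\tau+\chi(\tau)D^AY\partial_A$. The components are

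$$
\dot\alpha=-\kappa\zeta,\qquad (\alpha-R^2\dot\chi)\,D_AY=0,\qquad k\zeta\,Ye_{AB}+\chi\,D_AD_BY=0.
$$

For $\ell=0$ and $\ell\ge2$ the last equation forces $\zeta=0$, and only a constant time translation survives. For $\ell=1$ we have $D_AD_BY=-Ye_{AB}$. Then $\chi=k\zeta$ and $\alpha=R^2k\dot\zeta$, so

$$
\ddot\zeta+\omega_{\rm o}^2\,\zeta=0,\qquad \omega_{\rm o}^2=\frac{\kappa}{kR^2}=\frac{\sigma+2P}{|\sigma|R^2}. \tag{14}
$$

This dipole is not a coordinate effect. The squared Weyl tensor of Eq. (1) is $12r_0^2/(R^4r^2)$, which strictly decreases outward at the throat. Its values on the two faces of the shell therefore differ at first order in $\zeta$.

The dipole leaves both $h_{ab}$ and $\mathcal S_{ab}$ unperturbed. Hence *a repulsive throat is unstable for every equation of state*. This accounts for part of the correlation seen in Ref. [16], since the SEC inequality $\sigma+2P>0$ is necessary for stability.

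It remains to evaluate $\omega_0^2$. We use $\partial_x=(\sqrt f/R)\,r\partial_r$ and $r\partial_r\ln(\sqrt f/R)=u-p$. Equations (5) and (9) give

$$
\frac{R^2}{f}\,\partial_xk=C+pu,\qquad \frac{R^2}{f}\,\partial_x(\kappa-k)=-u^2-\frac wf-p(u-1).
$$

Therefore

$$
W\equiv\frac{R^2\omega_0^2}{f}=-u^2+(\gamma-1)pu-\frac wf+\gamma C+p. \tag{15}
$$

As a check, the Schwarzschild values $p=1$, $C=-1$, $w/f=2u$ give $W=\gamma(u-1)-u^2-3u+1$. For $u>1$ this reproduces the bound $c_a^2>\frac32+\sqrt3$ of Ref. [4].

For $c_a^2\ge-1/2$ we have $\omega_1^2\ge\omega_0^2$, and a vanishing frequency allows linear growth. We conclude:

**Result 1.** *For $c_a^2\ge-1/2$, the acoustic wormhole is stable against all deformations of the throat if and only if, at $r=a$,*

$$
W>0\qquad\text{and}\qquad p+u>1. \tag{16}
$$

### B. dS wormholes

Let $y\le1/2$ and suppose that the odd dipole is stable, so $u>1-p$. Since $q<1/4$, we have $u>1/4$. It follows that $y>0$, $0<q<1/4$ and $w/f\ge2u$. Equations (6) and (15) then imply

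$$
C\le-\nu^2+(1-2\nu)q-5q^2,\qquad W\le-u^2+[(\gamma-1)p-2]u+\gamma C+p.
$$

Take $1\le\gamma\le4$. For $n=2$ we have $p<1/4$, $u>3/4$ and $C\le1/20$, so

$$
W<-\tfrac9{16}+\tfrac15+\tfrac14<0.
$$

For $n=1$ we have $p<3/4$ and $C\le-1/4$. As $W$ is affine in $\gamma$, it suffices to check the endpoints:

$$
W\big|_{\gamma=1}<-u^2-2u+\tfrac12<-\tfrac1{16},\qquad W\big|_{\gamma=4}<-u^2+\tfrac u4-\tfrac14<0.
$$

In both cases the radial mode grows.

Now take $\gamma<1$. The quantity $R^2\omega_1^2/f=W+(\gamma-1)/f$ has slope $C+pu+1/f$ in $\gamma$. This slope is positive, because $f<1$ and Eq. (7) gives $C\ge-3/4$. The quantity is negative at $\gamma=1$, so the even dipole grows whenever $\sigma+P\neq0$.

**Result 2.** *For both density profiles and all $r_0$, $L\le\infty$, $\xi$ and $a$, no dS acoustic wormhole is stable with $-1/2\le c_a^2\le1$. The same holds for $c_a^2<-1/2$ if $a\ne3r_0/2$.*

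This contradicts the stable dS windows reported in Ref. [16] for $n=1$ and $r_0=L/4$. In that example every causal shell is already radially unstable. Indeed, $w\ge3/4$ there, so $w/f\ge3$ and $u^2\ge9y^2$. For $y\le0$ we use $C\le2y^2-1/4$ and $2\le\gamma\le4$ to get $W\le-y^2-11/4$. For $y>0$ we use $C\le-1/4$ to get

$$
W\le-u^2+\tfrac94u-\tfrac{11}4\le\tfrac{81}{64}-\tfrac{11}4<0.
$$

Two facts bear on the discrepancy. The second derivative of the potential in Ref. [16] contains $\mathcal G'^2/\mathcal G^3$, with $\mathcal G=\Omega/f$, where differentiating $1/\mathcal G$ gives twice this term. Also, $f(0.269L)<0$, so the reported interval $0.26<a/L<0.27$ lies almost entirely behind the horizon.

### C. AdS wormholes

Here $y>1/2$ and $u>0$. Consider a throat with $q\ge1$ and $u\le3q$. Then $p+u>1$ and $y>2q\ge2$. Equation (7) gives $C>0$, so $W$ increases with $\gamma$. For $c_a^2\ge0$ we may therefore bound $W$ by its value at $\gamma=2$. Using Eq. (7) again,

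$$
W\ge(3q-u)(2q+u)+\left[(3-4\nu)q-1+\left(\nu-\frac1y\right)u\right].
$$

For $n=1$ the square bracket is $q-1+(\frac12-\frac1y)u>0$. For $n=2$ it is $3q-1-u/y>1/2$. Thus $W>0$.

By Eq. (3), the two assumptions are equivalent to $2\beta w^2+3w\le m$ and $2\beta w^2+5w\le3$. Throughout the condensate, $m>m_e\equiv\frac32(r_0/L)^{2/3}$, and $w$ decreases monotonically to zero at $r_e$.

**Result 3.** *For both density profiles and all $r_0$, $L$ and $\xi$, every AdS throat in the nonempty interval*

$$
0<2\beta w(a)^2+5w(a)\le\min\{3,m_e\},\qquad a<r_e, \tag{17}
$$

*is stable for every $c_a^2\ge0$.*

We next ask when a stable causal shell can also obey the NEC, and hence the SEC. Equation (4) gives

$$
\frac{r_0^2}{L^2}=\frac{4m^3}{27}\,\frac{2y-1}{1+y}. \tag{18}
$$

On the boundary $u=1$ of the NEC region,

$$
W=\gamma(C+p)-1-\frac1y,\qquad C+p=\frac{n(2-n)}4+\frac z2\,(4y^2+ny-1)-\frac54y^2z^2. \tag{19}
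$$

For $1/2\le y<1$, the quantity $C+p$ has a positive maximum at $z=(4y^2+ny-1)/(5y^2)$, which lies in $(0,1)$. The largest value of $W$ on this boundary, over $z$ and $2\le\gamma\le4$, is therefore

$$
F_n(y)=n(2-n)+\frac15\left(4y+n-\frac1y\right)^2-1-\frac1y. \tag{20}
$$

This function increases for $y\ge1/2$. It is negative at $1/2$ and positive at $3/4$. Let $y_n$ be its root in between, and define

$$
\varrho_n=\left[\frac{4(2y_n-1)}{27(1+y_n)}\right]^{1/2}. \tag{21}
$$

The values are $y_1\simeq0.739$, $\varrho_1\simeq0.20$ and $y_2\simeq0.715$, $\varrho_2\simeq0.19$.

Suppose that $r_0/L\le\varrho_n$ and that the NEC holds. Then $m\ge1$, and Eq. (18) gives $y\le y_n<3/4$, so $p<7/8$. At fixed $y$ and $z$, and for $u\ge1$,

$$
\partial_uW=(\gamma-1)p-2u-\frac1y<\frac{21}8-2-\frac43<0.
$$

Hence $W\le F_n(y)\le0$, and the throat is not stable.

Suppose instead that $\varrho_n<r_0/L<\sqrt{8/27}$. Place the throat at $m=1$, where Eq. (18) gives $y>y_n$ and $w=1/(1+y)\in(0,1)$. Take $\gamma=4$, and choose $\beta$ so that $z$ equals the maximizing value for $y_n$. At fixed $z$, expression (19) for $W$ increases with $y$. Thus $W>F_n(y_n)=0$, and $p+u>1$ holds as well. By continuity, stability persists for slightly smaller $a$ and $c_a^2$.

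Finally, if $r_0/L\ge\sqrt{8/27}$ then $m_e\ge1$, and all the throats of Result 3 obey the NEC.

**Result 4.** *A stable AdS acoustic wormhole with a causal shell obeying the NEC and the SEC exists, for some $a$ and $\xi$, if and only if $r_0/L>\varrho_n$.*

The coincidence of stability and the NEC found in Ref. [16] for $r_0=2L$ is therefore not general. For $r_0/L\le\varrho_n$ stable causal shells exist, and all of them violate the NEC.

### D. Radiating bulks

So far the higher multipoles were absent because the bulk was fixed. When $\Omega$ is constant, the bulk obeys Einstein's equations and we can drop that assumption. We set $\Omega=1$ and $r_0=2M$, and take the dS sign with $L\le\infty$. These are the wormholes of Refs. [2,4,5]. The shell may now consist of any matter that couples to the bulk only through the induced metric.

If $f'(a)<0$, the dipole (14) grows, and it trivially satisfies the bulk equations. We may therefore assume $f'(a)\ge0$.

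Fix $\ell\ge2$, and define $\lambda=(\ell-1)(\ell+2)/2$, $\partial_*=\partial/\partial r_*=f\partial_r$ and

$$
g=\lambda r+3M,\qquad b=\frac{\lambda f}{g}-\frac{f'}2,\qquad A=\frac{\lambda+1}{r}-\frac{3Mf}{rg}.
$$

We use the Zerilli description of polar perturbations with a cosmological constant [18], in the following form. Let $\Psi(t,r)$ solve

$$
(\partial_t^2-\partial_*^2+V)\Psi=0,\qquad V=\frac{2f}{rg}\left[\lambda(\lambda+1)-3Mb\right]. \tag{22}
$$

Then the linearized Einstein equations are solved by

$$
\delta(ds^2)=\left[fH\,dt^2+2H_1\,dt\,dr+f^{-1}H\,dr^2+r^2K\,e_{AB}d\theta^Ad\theta^B\right]Y,
$$

where

$$
K=\partial_*\Psi+A\Psi,\qquad fH_1=r\,\partial_t(\partial_*\Psi+b\Psi),\qquad
fH=r\left[\partial_t^2+\frac{(\lambda+1)f'}{2r}\right]\Psi+rbK. \tag{23}
$$

The function $\Psi$ is gauge invariant. The potential is integrable in $r_*$ outside the throat. It is also positive there, since $3Mb<\lambda+m(w-m)<\lambda+1/4$.

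Move the boundary of one side to $r=a+\delta a(t)\,Y$. Its induced metric changes by

$$
\delta h_{tt}=(fH-f'\delta a)\,Y,\qquad\delta h_{tA}=0,\qquad\delta h_{AB}=(a^2K+2a\,\delta a)\,Ye_{AB}.
$$

These vanish if $\delta a=-aK/2$ and $fH+af'K/2=0$. By Eq. (23), the second condition is

$$
\left[\partial_t^2+\frac{(\lambda+1)f'}{2a}\right]\Psi+\frac{\lambda f}{g}\,(\partial_*\Psi+A\Psi)=0\qquad\text{at }r=a. \tag{24}
$$

Put the opposite perturbation, $-\Psi$, on the other side. Both induced metrics are then unperturbed, and the two changes of extrinsic curvature cancel in Eq. (8). Every solution of Eqs. (22) and (24) thus solves the full linearized problem, with the shell matter left in its static state. Formally setting $\lambda=0$ in Eq. (24) recovers Eq. (14).

*The eigenvalue equation.* We look for $\Psi=e^{st}\psi$ with ${\rm Re}\,s>0$ and $\psi\sim e^{-sr_*}$ as $r_*\to\infty$. Such a mode is outgoing and decays on each static slice.

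For an integrable potential, this Jost solution and its derivative are holomorphic in ${\rm Re}\,s>0$ and continuous up to the imaginary axis away from $s=0$. Moreover, $-\partial_*\psi/\psi=s+O(1)$ for large $|s|$ [19]. Put $Z=s^2$ and $\mathcal D(Z)=-\partial_*\psi/\psi$ at $r=a$. Equation (24) becomes

$$
Z=\Phi(Z),\qquad \Phi(Z)\equiv\frac{\lambda f}{g}\left[\mathcal D(Z)-A\right]-\frac{(\lambda+1)f'}{2a}, \tag{25}
$$

with all coefficients evaluated at $a$. We need a solution outside $(-\infty,0]$.

Integration by parts gives

$$
-\bar\psi\,\partial_*\psi\big|_a=\int\left[|\partial_*\psi|^2+(V+Z)|\psi|^2\right]dr_*. \tag{26}
$$

The right side cannot vanish for $Z\notin(-\infty,0]$, so $\psi(a)\ne0$ and $\Phi$ is holomorphic there. Equation (26) also shows that $\Phi$ maps the upper half-plane into itself and is real for $Z>0$.

For $s=i\omega$ with $\omega>0$, conservation of the Wronskian gives ${\rm Im}(-\bar\psi\,\partial_*\psi)=\omega$. Hence $\Phi$ extends continuously from above to the negative real axis, with ${\rm Im}\,\Phi>0$ there.

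*Small positive $Z$.* For $Z>0$, $\mathcal D(Z)$ is the minimum of the integral in Eq. (26) over functions equal to one at the throat. We use the trial function $\phi=\exp(-\int A\,dr_*)$, integrated from the throat. It is square integrable because $A>\lambda/r$ and $\lambda\ge2$. Direct substitution gives the identity

$$
V+\partial_*A-A^2=-\frac{(\lambda+1)(\lambda+1-f)}{r^2}. \tag{27}
$$

Integrating $\partial_*(A\phi^2)$, we obtain

$$
\mathcal D(Z)-A(a)\le\int\left[Z-\frac{(\lambda+1)(\lambda+1-f)}{r^2}\right]\phi^2\,dr_*.
$$

The right side is negative for small $Z$. Since $f'(a)\ge0$, it follows that $\Phi<0$ on some interval $(0,Z_1]$.

*Existence of a growing mode.* We use Wolff's theorem [20]. If a holomorphic self-map of the upper half-plane has no fixed point, there is a point $Z_*\in\mathbb R\cup\{\infty\}$ such that every horodisc at $Z_*$ is mapped into itself. The horodiscs are the discs tangent to the real axis at $Z_*$, or the sets ${\rm Im}\,Z>c$ when $Z_*=\infty$.

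If $\Phi$ has a fixed point in the upper half-plane, we are done. Otherwise there are three cases.

1. If $Z_*=\infty$, then ${\rm Im}\,\Phi\ge{\rm Im}\,Z$. This contradicts $\Phi=O(|Z|^{1/2})$.

2. If $Z_*=0$, then ${\rm Im}\,\Phi/|\Phi|^2\ge{\rm Im}\,Z/|Z|^2$. Dividing by ${\rm Im}\,Z$ and approaching $(0,Z_1]$ gives $\Phi^{-2}\,d\Phi/dZ\ge Z^{-2}$. Integration yields $1/\Phi(Z)-1/\Phi(Z_1)\ge1/Z-1/Z_1$. This is impossible as $Z\to0^+$, because $\Phi(Z)<0$.

3. If $Z_*$ is finite and nonzero, continuity and the invariance of arbitrarily small horodiscs give $\Phi(Z_*)=Z_*$. Since ${\rm Im}\,\Phi>0$ on the negative axis, $Z_*>0$.

Equation (25) therefore always has a solution with ${\rm Re}\,s>0$.

**Result 5.** *Every static mirror-symmetric Schwarzschild or Schwarzschild–dS thin-shell wormhole with $M>0$ is linearly unstable, whatever its throat radius and equation of state. If $f'(a)<0$, the dipole grows exponentially. If $f'(a)\ge0$, which always holds for Schwarzschild, there is an exponentially growing mode for every $\ell\ge2$.*

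In the second case $\sigma<0<P$, so these shells lie outside the same-sign criterion of Ref. [8].

As a check, take $M=0$, $L=\infty$ and $\ell=2$. Then $\psi=e^{-sr}[1+3/(sr)+3/(sr)^2]$, and Eq. (24) becomes

$$
(sa)^4+2(sa)^3+3(sa)^2+3sa+3=0.
$$

By the Routh–Hurwitz test this has two roots with positive real part, consistent with the flat-space wall instability of Ref. [12].

## V. Summary

With the condensate fixed, an acoustic thin-shell wormhole has one radial mode and at most two kinds of dipole mode. For $c_a^2\ge-1/2$, its stability is decided exactly by Eq. (16). In the dS branch the two conditions are incompatible with a causal shell, which overturns the stable dS configurations of Ref. [16]. In the AdS branch stable throats exist for all parameters, and causal ones can obey the NEC and the SEC precisely when $r_0/L>\varrho_n$. These statements hold for the density profile of Ref. [16] and for the one required by three-dimensional continuity.

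For Schwarzschild and Schwarzschild–dS bulks, no equation of state stabilizes the mirror-symmetric wormhole once gravitational waves are included. The radial stability regions found for these bulks in Refs. [4,5] do not survive general perturbations.

All the results are linear. Result 5 does not cover Schwarzschild–AdS, where waves can be reflected from infinity. We have also not coupled the shell to fluctuations of the condensate, since the model specifies no such coupling. Whether the stable acoustic throats survive one remains open.
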